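# The Li–Shi–Yao properness criterion without the J-equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Shi and Yao gave a criterion for properness of the K-energy in a general Kähler class. The known proofs rest on the solvability of Donaldson's J-equation. We give a short proof that uses neither the J-equation, nor the J-flow, nor geodesics. The criterion follows from one inequality between energy functionals, which we derive from Yau's theorem using the AM–GM and Cauchy–Schwarz inequalities. The proof also shows that one of the three hypotheses of the criterion can be dropped.

## 1. Introduction

Let $(X,\chi)$ be a compact connected Kähler manifold of dimension $n$. We write $dd^c=\frac{\sqrt{-1}}2\partial\bar\partial$, so that $\operatorname{Ric}(\chi)\in\pi c_1(X)$, as in [LSY]. Put

$$\chi_u=\chi+dd^cu,\qquad \mathcal H=\{u\in C^\infty(X,\mathbb R):\chi_u>0\},\qquad \mu=\frac{\pi c_1(X)\cdot[\chi]^{n-1}}{[\chi]^n}.$$

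Let $G\subset\operatorname{Aut}(X)$ be a compact group preserving $[\chi]$, possibly trivial. By averaging, we take $\chi$ to be $G$-invariant. Let $\mathcal H^G$ be the set of $G$-invariant potentials. Tian's invariant $\alpha_G$ is the supremum of the numbers $a>0$ for which $\int_Xe^{-a(u-\sup u)}\chi^n$ is bounded on $\mathcal H^G$. We write $M$ for the K-energy and $I,J$ for Aubin's functionals; their definitions are recalled in §2.

The main theorem of Li, Shi and Yao [LSY, Theorem 1.1] says that $M$ is proper on $\mathcal H^G$ if there is a number $\epsilon$ such that

1. $0\le\epsilon<\frac{n+1}{n}\alpha_G$;
2. $\epsilon[\chi]-\pi c_1(X)$ is a Kähler class;
3. $(\epsilon-n\mu)[\chi]+(n-1)\pi c_1(X)$ is a Kähler class.

We prove this without using condition 2.

**Theorem 1.** *If conditions 1 and 3 hold, there are constants $\delta>0$ and $C$ such that*

$$M(\varphi)\ge\delta\,(I-J)(\varphi)-C\qquad\text{for all }\varphi\in\mathcal H^G.$$

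*In particular, the K-energy is proper on $\mathcal H^G$. For trivial $G$, it is proper on $\mathcal H$.*

### Previous proofs and related results

The K-energy is the sum of an entropy term and a twisted energy $\mathcal J_{-\operatorname{Ric}(\chi)}$. The entropy is handled by a short argument of Tian [Ti]. The difficulty is to bound the twisted energy from below.

In [LSY], condition 2 supplies a Kähler form $\theta\in\epsilon[\chi]-\pi c_1(X)$. Condition 3 then allows one to solve the J-equation $\operatorname{tr}_{\chi_u}\theta=\text{const}$ of Donaldson [Do] and Chen [C1], by the theorems of Weinkove [W] and Song–Weinkove [SW]. Whether one uses the J-flow or the continuity method [LSY, §6], this requires a second-order estimate, a zeroth-order estimate and Evans–Krylov theory for that equation. One must also show that the solution minimizes $\mathcal J_\theta$. This uses either convexity along Chen's weak geodesics [C1, C2], or convergence of the flow from every initial potential.

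To my knowledge, this is the simplest route to the full theorem in the literature. The later refinements by Li–Shi [LS], Sjöström Dyrefelt [SD] and Zhang [Z1, Z2] also rest on the J-equation. Dervan [De] and Hashimoto–Keller [HK] gave direct proofs of coercivity, but under different numerical hypotheses. For polarized surfaces, Hattori [H] proved the algebraic counterpart of the required bound by algebraic methods, with a twisting class that need only be pseudoeffective.

### What is new

We replace the theory of the J-equation by the following inequality. The average trace $\bar\eta$ and the constant $A=A(X,\chi)$ are defined in §2.

**Theorem 2.** *For every Kähler form $\eta$ on $X$ and every $\varphi\in\mathcal H$,*

$$\mathcal J_\eta(\varphi)\le\bar\eta\,\big((I-J)(\varphi)+2A+n-1\big).$$

No relation between $[\eta]$ and $[\chi]$ is assumed. Theorem 1 follows by taking $\eta$ in the class of condition 3.

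The only deep input is Yau's 1978 existence theorem for the complex Monge–Ampère equation. We use it purely qualitatively, and never need a bound on the derivatives of a solution. We do not construct a critical point of $\mathcal J_\theta$, even approximately.

The method of Lemma 3 below, in which an auxiliary Monge–Ampère equation is followed by Cauchy–Schwarz, comes from work on Morse inequalities by Boucksom–Demailly–Păun–Peternell [BDPP], Chiose [Ch] and Popovici [P]. Tosatti [To] uses a two-term right-hand side of the same shape as ours. The form of the lemma was suggested by Bonnesen's refinement of the Brunn–Minkowski inequality. The path in Lemma 4 is a variant of the Aubin–Yau deformations used by Berman [B] and Darvas–Zhang [DZ]. The new step is to choose the path so that its velocity provides the weight in Lemma 3.

## 2. Notation and standard facts

From now on, an integral sign without limits denotes $V^{-1}\int_X$, where $V=\int_X\chi^n$. Thus $\int\chi_u^n=1$ for all $u\in\mathcal H$. For a smooth closed real $(1,1)$-form $\theta$, set

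$$L(u)=\int u\,\chi^n,\qquad E(u)=\frac1{n+1}\sum_{j=0}^n\int u\,\chi_u^j\wedge\chi^{n-j},\qquad E_\theta(u)=\sum_{j=0}^{n-1}\int u\,\theta\wedge\chi_u^j\wedge\chi^{n-1-j},$$

$$\bar\theta=n\int\theta\wedge\chi^{n-1},\qquad \mathcal J_\theta=E_\theta-\bar\theta E,\qquad I(u)=\int u\,(\chi^n-\chi_u^n),\qquad J=L-E.$$

The functional $\mathcal J_\theta$ is linear in $\theta$ and vanishes on constant potentials. The K-energy is given by the Chen–Tian formula [C1, Ti]:

$$M(u)=\operatorname{Ent}(u)-\mathcal J_{\operatorname{Ric}(\chi)}(u),\qquad \operatorname{Ent}(u)=\int\log\frac{\chi_u^n}{\chi^n}\,\chi_u^n.$$

Our $M$, $I$, $J$ and $\mathcal J_\theta$ are $n!/V$ times the corresponding functionals in [LSY].

Integration by parts gives the following familiar formulas (see [C1, Ti]). In (2.1), $u=u_t$ is a smooth path in $\mathcal H$.

$$\frac d{dt}E(u)=\int\dot u\,\chi_u^n,\qquad \frac d{dt}E_\theta(u)=n\int\dot u\,\theta\wedge\chi_u^{n-1},\tag{2.1}$$

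$$\mathcal J_\chi=I-J,\qquad 0\le\tfrac1{n+1}I\le I-J\le\tfrac n{n+1}I,\tag{2.2}$$

$$\mathcal J_{dd^cf}(u)=\int f\,(\chi_u^n-\chi^n).\tag{2.3}$$

By (2.3), changing $\theta$ within its cohomology class changes $\mathcal J_\theta$ by a bounded functional.

Since $\operatorname{tr}_\chi dd^cu>-n$ on $\mathcal H$, Green's formula gives a constant $A=A(X,\chi)$ with

$$\sup u\le L(u)+A\qquad\text{for all }u\in\mathcal H.\tag{2.4}$$

Finally, we use the following result.

**Yau's theorem** [Y, §6, Theorem 4]. *Let $F(x,s)$ be a smooth function on $X\times\mathbb R$ with $\partial F/\partial s\ge0$. Suppose that $\int e^{F(x,v(x))}\chi^n=1$ for some smooth function $v$. Then the equation $\chi_u^n=e^{F(x,u)}\chi^n$ has a solution $u\in\mathcal H$, and any two solutions differ by a constant.*

When $F$ does not depend on $s$, this is the Calabi–Yau theorem.

## 3. Proof of Theorem 2

Both sides of the inequality are homogeneous of degree one in $\eta$. We therefore assume throughout this section that $\bar\eta=1$.

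**Lemma 3.** *Let $0\le t<1$, let $\omega$ be a Kähler form with $\omega^n\ge t\chi^n$, and let $h>0$ be a smooth function. Then there is $\psi\in\mathcal H$ with $\sup\psi=0$ and*

$$\int h\,\chi_\psi\wedge\omega^{n-1}\ \ge\ t\int h\,\chi^n+(1-t)\int h\,\eta\wedge\omega^{n-1}.$$

*Proof.* Put

$$q=\frac{t\chi^n}{\omega^n}\in[0,1],\qquad \tau=\operatorname{tr}_\omega\eta=\frac{n\,\eta\wedge\omega^{n-1}}{\omega^n},\qquad m=\int h\tau\,\omega^n,\qquad b=\frac{1-t}m.$$

The volume form $(q+bh\tau)\omega^n$ is smooth and positive, and has integral $1$. By the Calabi–Yau theorem there is $\psi\in\mathcal H$ with $\sup\psi=0$ and

$$\chi_\psi^n=(q+bh\tau)\,\omega^n.$$

Let $\lambda_1\ge\dots\ge\lambda_n>0$ be the eigenvalues of $\chi_\psi$ with respect to $\omega$. Put $P=\lambda_2\cdots\lambda_n$, with $P=1$ if $n=1$. In an $\omega$-unitary frame that diagonalizes $\chi_\psi$,

$$\frac{n\,\eta\wedge\chi_\psi^{n-1}}{\omega^n}=\sum_i\eta_{i\bar i}\prod_{k\ne i}\lambda_k\ \ge\ \tau P.$$

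Hence $\int\tau P\,\omega^n\le\bar\eta=1$, and Cauchy–Schwarz gives

$$m^2\le\Big(\int\frac{h^2\tau}P\,\omega^n\Big)\Big(\int\tau P\,\omega^n\Big)\le\int\frac{h^2\tau}P\,\omega^n.\tag{3.1}$$

The equation for $\psi$ says that $\lambda_1=(q+bh\tau)/P$. By AM–GM and $q^{1/n}\ge q$,

$$\operatorname{tr}_\omega\chi_\psi=\Big(\frac qP+\lambda_2+\dots+\lambda_n\Big)+\frac{bh\tau}P\ \ge\ nq+\frac{bh\tau}P.$$

Multiply by $h\,\omega^n$, integrate, and use (3.1):

$$n\int h\,\chi_\psi\wedge\omega^{n-1}\ \ge\ nt\int h\,\chi^n+bm^2.$$

Since $bm^2=(1-t)m=n(1-t)\int h\,\eta\wedge\omega^{n-1}$, the lemma follows. ∎

Now fix $\varphi\in\mathcal H$. For a function $u$, write $\sigma_u=e^{u-\varphi}\chi_\varphi^n$. We join $\varphi$ to a constant by a path along which Lemma 3 applies.

**Lemma 4.** *For each $t\in[0,1]$ there is a unique $u=u_t\in\mathcal H$ such that*

$$\chi_u^n=t\chi^n+(1-t)\sigma_u,\qquad \int\sigma_u=1.\tag{3.2}$$

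*The path $t\mapsto u_t$ is smooth on $[0,1]$, with $u_0=\varphi$ and $u_1$ constant.*

*Proof.* Yau's theorem, with $e^{F(x,s)}=t+(1-t)e^{s-\varphi}\chi_\varphi^n/\chi^n$ and $v=\varphi$, solves the first equation. For $t<1$, the second equation follows by integration. For $t=1$, the solutions of the first equation are the constants, and the second selects one of them. In all cases the second equation fixes the additive constant. So $u_t$ is unique, and in particular $u_0=\varphi$.

For smoothness in $t$, note that (3.2) is equivalent to the single equation

$$\chi_u^n-(1-t)\sigma_u-t\Big(\int\sigma_u\Big)\chi^n=0,$$

as one sees by integrating it. Its linearization in $u$ is

$$f\longmapsto n\,dd^cf\wedge\chi_u^{n-1}-(1-t)f\sigma_u-t\Big(\int f\sigma_u\Big)\chi^n.$$

On Hölder spaces this is a compact perturbation of a Laplacian, so it has index zero. If $f$ is in its kernel, integration gives $\int f\sigma_u=0$. Multiplying by $f$ and integrating by parts then shows that $f$ is constant, hence zero. The implicit function theorem, elliptic regularity and uniqueness now give smoothness on $[0,1]$. ∎

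*Proof of Theorem 2.* Write $u=u_t$, $\omega=\chi_{u_t}$ and $\sigma=\sigma_{u_t}$, and define

$$h=1-(1-t)\dot u.$$

Differentiating (3.2) in $t$ gives

$$n\,dd^c\dot u\wedge\omega^{n-1}=\chi^n-h\sigma,\qquad \int\dot u\,\sigma=0,\qquad \int h\sigma=1.\tag{3.3}$$

At a maximum point of $\dot u$, the first identity gives $h\sigma\ge\chi^n$. Such a point is a minimum point of $h$. Therefore $h>0$ on $X$.

**Step 1: an identity for $E$.** By (2.1), (3.2) and (3.3),

$$\frac d{dt}E(u)=t\int\dot u\,\chi^n=t\,\frac d{dt}L(u).$$

Integrate by parts over $[0,1]$. Since $u_1$ is constant, $E(u_1)=L(u_1)$, and we obtain

$$E(\varphi)=\int_0^1L(u_t)\,dt.\tag{3.4}$$

**Step 2: a differential inequality for $I-J$.** Fix $t<1$. By (3.2) we have $\omega^n\ge t\chi^n$, so Lemma 3 applies to $\omega$ and $h$. Let $\psi$ be the potential it provides; we need no regularity of $\psi$ in $t$. By (2.1) and (2.2),

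$$\begin{aligned}\frac d{dt}(I-J)(u)&=n\int\dot u\,(\chi-\omega)\wedge\omega^{n-1}\\&=n\int\dot u\,(\chi_\psi-\omega)\wedge\omega^{n-1}-n\int\dot u\,dd^c\psi\wedge\omega^{n-1}.\end{aligned}$$

For the last term, integrate by parts and use (3.3). Since $\sup\psi=0$ and $h>0$, (2.4) gives

$$-n\int\dot u\,dd^c\psi\wedge\omega^{n-1}=-\int\psi\,\chi^n+\int\psi\,h\sigma\ \le\ A.$$

For the other term, (3.2) and (3.3) give $\int h\,\omega^n=t\int h\,\chi^n+(1-t)$. Subtracting this from the inequality of Lemma 3 yields

$$\int h\,(\chi_\psi-\omega)\wedge\omega^{n-1}\ \ge\ (1-t)\Big(\int h\,\eta\wedge\omega^{n-1}-1\Big).$$

Now $\dot u=(1-h)/(1-t)$ and $\int(\chi_\psi-\omega)\wedge\omega^{n-1}=0$. Hence

$$n\int\dot u\,(\chi_\psi-\omega)\wedge\omega^{n-1}\ \le\ n-n\int h\,\eta\wedge\omega^{n-1}=n-1+(1-t)\frac d{dt}E_\eta(u),$$

where the equality uses the definition of $h$, the normalization $\bar\eta=1$, and (2.1). Adding the two estimates gives

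$$\frac d{dt}(I-J)(u)\ \le\ (1-t)\frac d{dt}E_\eta(u)+A+n-1.\tag{3.5}$$

**Step 3: integration.** Integrate (3.5) over $[0,1]$, integrating by parts on the right. Since $(I-J)(u_1)=0$,

$$E_\eta(\varphi)-\int_0^1E_\eta(u_t)\,dt\ \le\ (I-J)(\varphi)+A+n-1.$$

By definition, $E_\eta(u)$ is the integral of $u$ against a positive measure of mass $\bar\eta=1$. So $E_\eta(u)\le\sup u\le L(u)+A$, and (3.4) gives

$$\int_0^1E_\eta(u_t)\,dt\le E(\varphi)+A.$$

Therefore $\mathcal J_\eta(\varphi)=E_\eta(\varphi)-E(\varphi)\le(I-J)(\varphi)+2A+n-1$. ∎

## 4. Proof of Theorem 1

Put $\rho=\operatorname{Ric}(\chi)$. Below, $C$ denotes constants independent of $\varphi$.

**The twisted energy.** By condition 3 there is a Kähler form

$$\eta\in(\epsilon-n\mu)[\chi]+(n-1)[\rho].$$

Since $\bar\chi=n$ and $\bar\rho=n\mu$, we have $\bar\eta=n(\epsilon-\mu)$. Theorem 2, together with (2.2) and (2.3), gives

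$$(\epsilon-n\mu)(I-J)+(n-1)\mathcal J_\rho\ \le\ n(\epsilon-\mu)(I-J)+C.$$

For $n\ge2$, rearranging and dividing by $n-1$ yields

$$\mathcal J_\rho\le\epsilon\,(I-J)+C\qquad\text{on }\mathcal H.\tag{4.1}$$

For $n=1$, we have $[\rho]=\mu[\chi]$, and condition 3 says that $\mu<\epsilon$. In that case (4.1) follows directly from (2.2) and (2.3).

**The entropy.** This is Tian's argument [Ti]. By condition 1 we may choose $a$ with $\frac n{n+1}\epsilon<a<\alpha_G$; in particular $a>0$. For $\varphi\in\mathcal H^G$, Jensen's inequality for the probability measure $V^{-1}\chi_\varphi^n$ gives

$$C\ \ge\ \log\int e^{-a(\varphi-\sup\varphi)}\chi^n\ \ge\ a\int(\sup\varphi-\varphi)\,\chi_\varphi^n-\operatorname{Ent}(\varphi)\ \ge\ aI(\varphi)-\operatorname{Ent}(\varphi).$$

Combining this with (2.2) and (4.1), we get

$$M(\varphi)=\operatorname{Ent}(\varphi)-\mathcal J_\rho(\varphi)\ \ge\ \Big(\frac{n+1}n\,a-\epsilon\Big)(I-J)(\varphi)-C\qquad\text{for all }\varphi\in\mathcal H^G.$$

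The coefficient is positive by the choice of $a$. ∎

## 5. Two remarks

**The coefficient in Theorem 2 is sharp in every dimension.** Let $X=\Sigma\times Y$, where $\Sigma$ is a curve. Take $\chi=\chi_\Sigma+\chi_Y$ and $\eta=\chi_\Sigma+r\chi_Y$ with $r>0$. If $\varphi$ is pulled back from $\Sigma$, then (2.1) gives $\mathcal J_{\chi_Y}(\varphi)=0$. Hence $\mathcal J_\eta(\varphi)=(I-J)(\varphi)$, which is unbounded on such potentials. On the other hand, $\bar\eta=1+(n-1)r$ tends to $1$ as $r\to0$. So the coefficient $\bar\eta$ of $I-J$ cannot be replaced by $\kappa_n\bar\eta$ with $\kappa_n<1$.

**The $\delta$-invariant version.** Let $\delta^A$ be the supremum of the numbers $\lambda$ for which $\operatorname{Ent}-\lambda(I-J)$ is bounded below on $\mathcal H$. Let $s$ be the supremum of the numbers $r$ for which $\pi c_1(X)-r[\chi]$ is Kähler. Inequality (4.1) used only condition 3, which holds for every real $\epsilon>n\mu-(n-1)s$. Hence the K-energy is coercive on $\mathcal H$ whenever

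$$\delta^A>n\mu-(n-1)s.$$

This is the coercivity statement behind Zhang's criterion ([Z1, Corollary 6.12]; see also [Z2, §3.2]), without the hypothesis that $K_X+\delta^AL$ be ample for the polarization $L$.
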